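\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{in}}_{#1}}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\ock}{\omega_{1}^{\mathrm{ck}}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Iso}{IsoSpec}
\DeclareMathOperator{\Cat}{CatSpec}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
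\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Highness and isomorphism spectra at every Scott rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Turing degree is high for Scott rank $\ock$ if and only if it is high for isomorphism. This settles the one rank left open in Franklin, Rossegger, and Turetsky's characterization of highness for Scott rank, and our constructions answer both of their questions. We then determine, for every $\alpha$, exactly which sets of degrees are isomorphism spectra at Scott rank $\alpha$. Finally, we show that every categoricity spectrum above $\mathbf 0''$ occurs at Scott rank $\ock$, and we find the least Scott rank at which a given strong degree of categoricity above $\mathbf 0''$ occurs.
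\end{abstract}

\maketitle

The Scott rank of a computable structure restricts how hard it can be to compute isomorphisms between its computable copies. Franklin, Rossegger, and Turetsky~\cite{frt} measured this restriction by a highness notion, modeled on the highness for isomorphism of Calvert, Franklin, and Turetsky~\cite{cft}. Here we determine the restriction exactly, at every rank.

Our notation for infinitary formulas and the hyperarithmetic hierarchy is that of~\cite{frt}; see also~\cite{ak}. We work with Montalb\'an's version of Scott rank~\cite{mon}.

\begin{definition}
The \define{Scott rank} of $\A$ is the least $\alpha>0$ such that the automorphism orbit of each tuple from $\A$ is defined by a $\Sinf\alpha$ formula without parameters.
\end{definition}

A computable structure has Scott rank at most $\ock+1$~\cite{nadel}, and the Harrison order attains this bound~\cite{harrison}.

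\begin{definition} Let $\A\cong\B$ be computable structures.
\begin{enumerate}
\item The \define{isomorphism spectrum} $\Iso(\A,\B)$ is the set of Turing degrees that compute an isomorphism $\A\to\B$. The \define{categoricity spectrum} $\Cat(\A)$ is the intersection of these sets over all computable copies $\B$ of $\A$.
\item A degree is \define{high for isomorphism} if it lies in every categoricity spectrum. It is \define{high for Scott rank $\alpha$} if it lies in $\Cat(\A)$ for every computable $\A$ of Scott rank $\alpha$.
\item For a tree $T\subseteq\omega^{<\omega}$, $\Deg(T)$ is the set of degrees that compute a path through $T$.
\end{enumerate}
\end{definition}

For $0<\alpha<\ock$, let $\mathbf h_\alpha$ be the greatest degree of a $\Delta^0_{2\alpha+1}$ set. These degrees increase strictly with $\alpha$, and $\mathbf h_n=\mathbf 0^{(2n)}$ for finite $n$. The main theorem of~\cite{frt} says that for such $\alpha$, a degree is high for Scott rank $\alpha$ exactly when it computes $\mathbf h_\alpha$. At rank $\ock+1$ one gets highness for isomorphism. At the remaining rank $\ock$, it is shown in~\cite{frt} that a high degree computes a descending sequence in every ill-founded computable linear order. That paper asks whether highness for Scott rank $\ock$ is strictly weaker than highness for isomorphism, and whether the latter is equivalent to computing paths through all ill-founded computable trees of Scott rank at most $\ock$.

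We show that the answers are no and yes, respectively. We also go beyond the worst case, which is all that highness measures. The isomorphism spectra at Scott rank $\ock$ are \emph{all} the sets $\Deg(T)$ for $T$ an ill-founded computable tree, and those at a computable rank $\alpha$ are exactly the ones that contain $\mathbf h_\alpha$. Thus the upper bound of~\cite{frt} is the only constraint that Scott rank places on an isomorphism spectrum.

The classical examples of Scott rank $\ock$ come from thin trees. Makkai~\cite{makkai} and Knight and Millar~\cite{km} turn such a tree into a system of groups, a construction also found in Morozov~\cite{morozov}, while Calvert, Knight, and Millar~\cite{ckm} use rank-homogeneous trees. We use both devices. The new observation is that \emph{every} computable tree can be made thin enough for them without changing the difficulty of finding a path. Codings of paths by isomorphisms that do not aim at a prescribed Scott rank appear in~\cite{ft,tur,cft}.

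Section~\ref{sec:high} treats highness for Scott rank $\ock$ (Theorem~\ref{thm:high}) and the question about trees (Theorem~\ref{thm:tree}). Section~\ref{sec:iso} classifies the isomorphism spectra at each rank (Theorem~\ref{thm:iso}). Section~\ref{sec:cat} deals with categoricity spectra above $\mathbf 0''$ (Theorem~\ref{thm:cat}) and states what remains open.

Throughout, structures are countably infinite and languages are computable. When a relational language is needed, we replace constants and functions by their graphs. Trees are nonempty. We rely on the following results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:frt} For $0<\alpha<\ock$, the degree $\mathbf h_\alpha$ is high for Scott rank $\alpha$, and there are computable $\C\cong\D$ of Scott rank $\alpha$ with $\Iso(\C,\D)=\{\mathbf d:\mathbf d\geq\mathbf h_\alpha\}$~\cite[Lemma 2 and the proofs of Lemmas 5, 8, and 10]{frt}. Section~\ref{sec:high} needs only the first, easy, half.
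\item\label{f:sos} A hyperarithmetic, automorphism-invariant relation on a computable structure is defined by a computable infinitary formula without parameters (Soskov~\cite{soskov}; see also~\cite{ghks}). So a computable structure whose orbits are all hyperarithmetic has Scott rank at most $\ock$.
\item\label{f:mon} For countable $\alpha>0$, the following are equivalent: $\A$ has Scott rank at most $\alpha$; $\A$ has a $\Pinf{\alpha+1}$ Scott sentence; the set of copies of $\A$ with universe $\omega$ is $\mathbf\Pi^0_{\alpha+1}$~\cite{mon}.
\end{enumerate}
We write $\A\oplus\B$ for the disjoint union with a predicate naming each part. By~\ref{f:mon}, its Scott rank is the larger of the ranks of $\A$ and $\B$.

Lastly, we recall how isomorphisms are viewed as paths. Fix a computable $\A$ and list the partial computable structures $\M_e$ with universe $\omega$ in its language. Consider the triples $(f,f^{-1},t)$ in which $t$ gives the halting times of all computations in the diagram of $\M_e$ and $f\colon\A\to\M_e$ is an isomorphism. They are the paths through a tree $I^\A_e$, computable uniformly in $e$. This tree is ill-founded exactly when $\M_e$ is a copy of $\A$, and then $\Deg(I_e^\A)=\Iso(\A,\M_e)$.

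\section{Highness for Scott rank \texorpdfstring{$\ock$}{omega-1-CK}}\label{sec:high}

Our first theorem shows that one structure of Scott rank $\ock$ is as hard as all computable structures together.

\begin{theorem}\label{thm:high}
A degree is high for Scott rank $\ock$ if and only if it is high for isomorphism. In fact, these degrees form the categoricity spectrum of a single computable structure $\UU$ of Scott rank $\ock$. Every orbit of $\UU$ is a computable set, and $\UU$ has a $\Pinf{\ock}$ Scott sentence.
\end{theorem}

\subsection{Slim trees}
A node of a tree is \define{extendible} if it lies on a path.

\begin{definition}
A computable tree is \define{slim} if, for each $n$, its extendible nodes of length $n$ form a computable set. No uniformity in $n$ is required.
\end{definition}

To make a tree slim, we have each path announce a bound $b$ on its next value and then wait $b$ steps before giving the value. Splitting a choice into a cofinite one and a finite one is familiar from work on analytic choice principles~\cite{adk}. The purpose of the delay is that only finitely many strings of values are completed by any given level.

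\begin{lemma}\label{lem:slim}
From a computable tree $T$ one can effectively obtain a slim tree $T^\circ$ such that every path through either tree uniformly computes a path through the other.
\end{lemma}
\begin{proof}
A \define{block} is a string $\langle b\rangle\cat 0^b\cat\langle x\rangle$ with $x\leq b$, and its \define{value} is $x$. Call a string $\tau$ \define{complete} if it is a concatenation of zero or more blocks whose values form a string $v(\tau)\in T$. Let $T^\circ$ consist of the complete strings together with the strings
\[ \tau\cat\langle b\rangle\cat 0^j\qquad(\tau\text{ complete},\ j\leq b).\]
The first entry of a block determines its length, so strings can be parsed uniquely from the left, and $T^\circ$ is a computable tree. Its paths are the infinite concatenations of blocks whose values form a path through $T$. We pass from $T^\circ$ to $T$ by reading off the values, and from $T$ to $T^\circ$ by using blocks with $b=x$.

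Fix $n$. There are finitely many blocks of each length, hence finitely many complete strings of length at most $n$. So level $n$ of $T^\circ$ consists of finitely many complete strings and finitely many families
\[ \{\tau\cat\langle b\rangle\cat 0^{j}: b\geq j\},\qquad\text{where $\tau$ is complete and } j=n-|\tau|-1\geq 0.\]
The member of such a family indexed by $b$ is extendible if and only if $v(\tau)\cat\langle x\rangle$ is an extendible node of $T$ for some $x\leq b$. This condition is preserved when $b$ increases. In each family, therefore, either no member or all but finitely many members are extendible. It follows that the set of extendible nodes of length $n$ is computable.
\end{proof}

\subsection{From trees to automorphisms}
We now apply the group construction of~\cite{makkai,morozov,km} to a forest of slim trees. For use in Section~\ref{sec:cat}, we allow an arbitrary computable sequence of trees.

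\begin{lemma}\label{lem:group}
Let $(T_e)_{e\in\omega}$ be a uniformly computable sequence of trees. There is a computable structure $\GG$ with elements $c_E$, indexed effectively by the finite sets $E\subseteq\omega$, such that the following hold for $c=c_\emptyset$.
\begin{enumerate}
\item\label{g:orbit} Every automorphism of $\GG$ sends $c$ to some $c_E$.
\item\label{g:paths} An automorphism sending $c$ to $c_E$ computes a path through $T_e$ for each $e\in E$. Conversely, any choice of such paths computes such an automorphism. Both reductions are uniform.
\item\label{g:comp} Every orbit of $(\GG,c)$ is computable. Hence $(\GG,c)$ has Scott rank at most $\ock$.
\item\label{g:scott} $(\GG,c)$ has a $\Pinf\ock$ Scott sentence.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_e$ be the tree of initial segments of the strings $0^e\cat\sigma$ with $\sigma\in T_e^\circ$. It is slim, and it has exactly one node of each length $n\leq e$. Regard the $S_e$ as pairwise disjoint, and let $F_n$ be the set of all their nodes of length $n$. Let $V_n$ be the $\mathbb F_2$-vector space with basis $F_n$. We identify its elements with finite subsets of $F_n$ and write $0_n$ for its zero. The map sending a node to its parent extends to a linear map $p\colon V_{n+1}\to V_n$.

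The universe of $\GG$ is the disjoint union of the $V_n$. The language has a unary predicate for each $V_n$, a binary relation for the graph of $p$, and, for each $n$ and $v\in V_n$, a binary relation for the graph of the translation $x\mapsto x+v$ of $V_n$. Let $c_E\in V_0$ be the set of roots of the trees $S_e$ with $e\in E$. Every element of $V_0$ has this form, which gives~(\ref{g:orbit}).

A \define{thread} is a sequence $(g_n)_{n\in\omega}$ with $g_n\in V_n$ and $p(g_{n+1})=g_n$. Each thread yields the automorphism that acts on $V_n$ by $x\mapsto x+g_n$. Conversely, an automorphism $h$ commutes with the translations and with $p$. So $h(x)=x+h(0_n)$ on $V_n$, and $(h(0_n))_n$ is a thread. Thus automorphisms correspond effectively to threads, and the image of $c=0_0$ is $g_0$.

In a thread, each member of $g_n$ has an odd number of children in $g_{n+1}$. By repeatedly taking the least such child, the thread computes a path through any given member of $g_n$. In the other direction, a path through $S_e$ gives a thread of singletons, and a finite sum of threads is a thread. This proves~(\ref{g:paths}). It also shows that the $n$th terms of threads are exactly the finite sets of extendible nodes in $F_n$.

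For~(\ref{g:comp}), the automorphisms of $(\GG,c)$ correspond to the threads with $g_0=0_0$. Their $n$th terms form the set
\[ K_n=\{g\in V_n: \text{every member of $g$ is extendible and } p^n(g)=0_0\}.\]
The equation $p^n(g)=0_0$ says that $g$ has an even number of nodes from each $S_e$. When $e\geq n$ there is only one node available, so $g$ has none. Membership in $K_n$ can therefore be decided from the sets of extendible nodes of length $n$ in the finitely many slim trees $S_e$ with $e<n$. Hence $K_n$ is computable. Now take a tuple $(x_1,\dots,x_k)$ with $x_i\in V_{n_i}$, and let $n=\max_i n_i$. Its orbit is
\[ \{(x_1+p^{n-n_1}(g),\dots,x_k+p^{n-n_k}(g)):g\in K_n\}.\]
This set is computable, because $g$ can be recovered from a coordinate with $n_i=n$.

For~(\ref{g:scott}), use~\ref{f:sos} to choose a computable infinitary formula $\theta_n(x)$ that defines the orbit of $0_n$ in $(\GG,c)$ and has the predicate for the $n$th sort as a conjunct. Then $(\GG,c)$ satisfies computable infinitary sentences expressing the following.
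\begin{itemize}
\item The sorts partition the universe, and each relation holds only on its intended sorts.
\item The translation relations give a simply transitive action of $V_n$ on the $n$th sort.
\item The relation for $p$ is the graph of a map $\pi$ from the $(n+1)$st sort to the $n$th, and $\pi(y+v)=\pi(y)+p(v)$ for all $v\in V_{n+1}$.
\item $\theta_0(c)$ holds, and so does $\forall x\,\bigl(\theta_n(x)\to\exists y\,(\theta_{n+1}(y)\land\pi(y)=x)\bigr)$.
\end{itemize}
The conjunction of these sentences over all $n$ is $\Pinf\ock$. In any model of it we can choose $x_n$ in the $n$th sort with $x_0=c$ and $\pi(x_{n+1})=x_n$. The map sending $v\in V_n$ to $x_n+v$ is then an isomorphism from $(\GG,c)$ onto the model.
\end{proof}

For the rest of the paper, let $Q_e$ be the tree of strings $\sigma$ such that $\Phi^\sigma_e(0)$ does not halt in fewer than $|\sigma|$ steps. The $Q_e$ are uniformly computable, and every computable tree has the same paths as some $Q_e$.

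\begin{proof}[Proof of Theorem~\ref{thm:high}]
Apply Lemma~\ref{lem:group} to $(Q_e)_{e\in\omega}$, and put $\UU=(\GG,c)$ and $\UU_e=(\GG,c_{\{e\}})$. Whenever $Q_e$ is ill-founded,
\begin{equation}\label{eq:univ}\tag{$\ast$}
\UU_e\cong\UU\quad\text{and}\quad\Iso(\UU,\UU_e)=\Deg(Q_e).
\end{equation}
So a degree in $\Cat(\UU)$ computes a path through every ill-founded computable tree. Applying this to the trees $I^\A_e$ shows that it is high for isomorphism.

By the lemma, $\UU$ has computable orbits, a $\Pinf\ock$ Scott sentence, and Scott rank at most $\ock$. By Kleene's theorem that some ill-founded computable tree has no hyperarithmetic path, $\Cat(\UU)$ contains no hyperarithmetic degree. By~\ref{f:frt}, the Scott rank of $\UU$ is therefore exactly $\ock$. Thus highness for Scott rank $\ock$ implies membership in $\Cat(\UU)$, which implies highness for isomorphism, which trivially implies highness for Scott rank $\ock$.
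\end{proof}

\begin{remark}
By~\ref{f:sos}, the orbits of $\UU$ are defined by computable infinitary formulas. So the theorem also characterizes the degrees that are high for computably defined Scott rank $\ock$ in the sense of~\cite{frt}.
\end{remark}

\subsection{Rank-homogeneous trees}
We view a tree as a structure with the parent function, which fixes the root. The \define{tree rank} $\rk(\sigma)$ is $\infty$ if $\sigma$ is extendible, and otherwise it is the supremum of $\rk(\tau)+1$ over the children $\tau$ of $\sigma$. We put $\infty$ above all ordinals and agree that $\infty<\infty$. For an ordinal $\beta$, we have $\rk(\sigma)\geq\beta$ if and only if $\sigma$ has a child of rank at least $\gamma$ for every $\gamma<\beta$. In a computable tree, every ordinal rank is computable, and the nodes of a given ordinal rank form a hyperarithmetic set.

Following~\cite{ckm}, a tree is \define{rank-homogeneous} if each node $\sigma$ has infinitely many children of every rank $q<\rk(\sigma)$ that occurs on level $|\sigma|+1$. The next theorem answers the second question of~\cite{frt} using a single isomorphism type.

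\begin{theorem}\label{thm:tree}
There is a computable rank-homogeneous tree $\TT$ of Scott rank $\ock$ such that, for every ill-founded computable tree $T$, some computable tree $T'\cong\TT$ has $\Deg(T')=\Deg(T)$. Moreover, $\Cat(\TT)$ is the set of degrees that are high for isomorphism.

In particular, a degree is high for isomorphism if and only if it computes a path through every ill-founded computable tree of Scott rank at most $\ock$.
\end{theorem}
\begin{proof}
Let $W$ consist of the empty string and the strings $\langle e\rangle\cat\sigma$ with $\sigma\in Q_e$, and let $S=W^\circ$. For an extendible node $\nu\in S$, let $S^\nu$ be the tree of all sequences $\langle(X_1,k_1),\dots,(X_n,k_n)\rangle$ such that, with $X_0=\{\langle\rangle\}$,
\begin{itemize}
\item $X_i$ is a nonempty finite set of nodes of $S$ of length $i$, and $k_i\in\omega$;
\item for $i<n$, every member of $X_i$ has a child in $X_{i+1}$;
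\item $\nu\restrict i\in X_i$ for $i\leq\min(n,|\nu|)$.
\end{itemize}
After coding pairs by numbers, this is a computable subtree of $\omega^{<\omega}$.

\begin{claim}\label{cl:rank}
The node above has rank $\min\{\rk(\sigma):\sigma\in X_n\}$. Its children have exactly those smaller ranks that occur on level $n+1$ of $S$, each infinitely often.
\end{claim}
\begin{proof}
We show by induction on $\beta$ that the node has rank at least $\beta$ if and only if every member of $X_n$ does. Let $\gamma<\beta$. If the node has a child of rank at least $\gamma$, then by induction every member of the corresponding set $X_{n+1}$ has rank at least $\gamma$. So every member of $X_n$ has a child of rank at least $\gamma$. Conversely, suppose that every member of $X_n$ has such a child. Form $X_{n+1}$ by choosing one for each member, and add the extendible node $\nu\restrict(n+1)$ if $n<|\nu|$. By induction, this gives a child of rank at least $\gamma$.

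This proves the formula, and so the rank of any child occurs on level $n+1$ of $S$. Now let $\tau\in S$ have length $n+1$ and rank $q$ smaller than the rank of our node. Each member of $X_n$ has a child of rank at least $q$. Form $X_{n+1}$ from these children as before, and add $\tau$. Every choice of $k_{n+1}$ then gives a child of rank exactly $q$.
\end{proof}

By Claim~\ref{cl:rank}, each $S^\nu$ is rank-homogeneous. Also, a rank-preserving isomorphism between finite subtrees of $S^\nu$ and $S^\mu$ can be extended to any child of a node in its domain or range. By back and forth, it extends to an isomorphism $S^\nu\to S^\mu$. All the roots have rank $\infty$, so every $S^\nu$ is isomorphic to $\TT=S^{\langle\rangle}$.

It follows too that the orbit of a tuple in $\TT$ is determined by its quantifier-free type and the ranks of the finitely many nodes it generates. The nodes of $\TT$ of length $n$ and rank $\infty$ form a computable set, by the claim and the slimness of $S$. The nodes of any given ordinal rank form a hyperarithmetic set. So all orbits are hyperarithmetic, and $\TT$ has Scott rank at most $\ock$ by~\ref{f:sos}.

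A path through $S^\nu$ computes a path through $S$ extending $\nu$: start at $\nu\in X_{|\nu|}$ and keep choosing a child in the next set. Conversely, a path $f\supset\nu$ through $S$ gives the path with $X_i=\{f\restrict i\}$ and $k_i=0$. Suppose $Q_e$ is ill-founded, and let $\nu_e$ be any block of value $e$. Then $\nu_e$ is extendible in $S$, and the description of the paths in Lemma~\ref{lem:slim} gives $\Deg(S^{\nu_e})=\Deg(Q_e)$. This provides the trees $T'$.

Some $Q_e$ has a computable path, so $S$ and $\TT$ have computable paths. An isomorphism $\TT\to S^{\nu_e}$ carries a computable path of $\TT$ to a path of $S^{\nu_e}$. Hence every degree in $\Cat(\TT)$ computes a path through every ill-founded $Q_e$. As in the proof of Theorem~\ref{thm:high}, $\Cat(\TT)$ is the set of degrees that are high for isomorphism, and the Scott rank of $\TT$ is exactly $\ock$. We have also seen that being high for isomorphism is the same as lying in every nonempty $\Deg(Q_e)$, so the last assertion follows.
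\end{proof}

\section{Isomorphism spectra at every Scott rank}\label{sec:iso}

We next pass from the hardest isomorphism problems of a given rank to all of them.

\begin{theorem}\label{thm:iso}
Let $0<\alpha\leq\ock+1$. There is a computable structure $\UU^\alpha$ of Scott rank $\alpha$ such that the following are equivalent for every set $\Sp$ of degrees.
\begin{enumerate}
\item\label{i:some} $\Sp=\Iso(\A,\B)$ for some computable $\A\cong\B$ of Scott rank $\alpha$.
\item\label{i:univ} $\Sp=\Iso(\UU^\alpha,\B)$ for some computable $\B\cong\UU^\alpha$.
\item\label{i:tree} $\Sp=\Deg(T)$ for some ill-founded computable tree $T$, and, if $\alpha<\ock$, then $\mathbf h_\alpha\in\Sp$.
\end{enumerate}
\end{theorem}

The difficulty at a computable rank is that a tree with one simple path may still have a very complicated set of extendible nodes. We get around it with a degenerate form of jump inversion by pairs of structures~\cite{ak}: the two structures that code ``true'' and ``false'' will be isomorphic. The result is a union of two spectra. Closure of isomorphism spectra under unions is due to Lakerdas-Gayle~\cite{lg}; what we need in addition is that the Scott rank depend on only one of the two pairs.

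Let $\C\cong\D$ and $\M$ be computable relational structures with universe $\omega$, and let $R_0,R_1,\dots$ be the relations of $\M$. The structure $\M[\C,\D]$ has a \define{base}, which is a copy of $\omega$ named by a unary predicate. For every $i$ and every tuple $\bar x$ from the base whose length is the arity of $R_i$, it has a further copy of $\omega$, called the \define{box} $(i,\bar x)$. A relation $B_i(\bar x,z)$ says that $z$ belongs to this box. The box carries the presentation $\C$ if $\M\models R_i(\bar x)$, and the presentation $\D$ otherwise. The relations of $\C$ and $\D$ hold only inside boxes, and the $R_i$ are \emph{not} in the language.

\begin{lemma}\label{lem:box}
Let $\M\cong\M'$ and $\C\cong\D$ be computable relational structures with universe $\omega$. Then $\M[\C,\D]\cong\M'[\C,\D]$, and
\[ \Iso(\M[\C,\D],\M'[\C,\D])=\Iso(\M,\M')\cup\Iso(\C,\D).\]
If $\C$ has Scott rank $\alpha$, then $\M[\C,\D]$ has Scott rank at most $\alpha$.
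\end{lemma}
\begin{proof}
Given an isomorphism $f\colon\M\to\M'$, apply $f$ to the base and send the box $(i,\bar x)$ to the box $(i,f(\bar x))$ by the identity on $\omega$. Given instead an isomorphism $h\colon\C\to\D$, fix the base pointwise and apply $h$, $h^{-1}$, or the identity to each box, according to the presentations it carries on the two sides. In both cases we compute an isomorphism $\M[\C,\D]\to\M'[\C,\D]$.

Conversely, let $g$ be such an isomorphism. If its restriction to the base is not an isomorphism $\M\to\M'$, then $g$ sends some box carrying $\C$ to one carrying $\D$, or vice versa. Its restriction to that box then computes an isomorphism $\C\to\D$. This proves the equality.

For the Scott rank, note that all boxes are isomorphic. So any permutation of the base, combined with any isomorphisms between corresponding boxes, is an automorphism. Let $\bar a$ be a tuple. Since $\Sinf\alpha$ formulas are closed under existential quantification, we may assume that $\bar a$ includes $\bar x$ whenever it meets the box $(i,\bar x)$. The orbit of $\bar a$ is then defined by stating
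\begin{itemize}
\item which entries lie in the base, and which of these are equal;
\item the box of each remaining entry, using the relations $B_i$;
\item for each box that $\bar a$ meets, a $\Sinf\alpha$ formula for the orbit of the part of $\bar a$ in that copy of $\C$, with its quantifiers restricted to the box.
\end{itemize}
This is a finite conjunction of $\Sinf\alpha$ formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The trees $I^\A_e$ and~\ref{f:frt} show that (\ref{i:some}) implies (\ref{i:tree}), and clearly (\ref{i:univ}) implies (\ref{i:some}). It remains to define $\UU^\alpha$ and to derive (\ref{i:univ}) from (\ref{i:tree}). We may assume that the tree in~(\ref{i:tree}) is some $Q_e$.

For $\alpha=\ock$, let $\UU^\alpha=\UU$ and $\B=\UU_e$, and apply~\eqref{eq:univ}. For $\alpha=\ock+1$, let $\UU^\alpha=\UU\oplus\mathcal H$ and $\B=\UU_e\oplus\mathcal H$, where $\mathcal H$ is a fixed computable Harrison order. Adding the same presentation to both sides does not change the isomorphism spectrum.

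For $\alpha<\ock$, take $\C$ and $\D$ from~\ref{f:frt} and let $\UU^\alpha=\UU[\C,\D]$. Its Scott rank is at most $\alpha$ by Lemma~\ref{lem:box}. It has one computable copy in which every box carries $\C$ and another in which every box carries $\D$, and each isomorphism between these computes $\mathbf h_\alpha$. Since $\mathbf h_\beta<\mathbf h_\alpha$ for $0<\beta<\alpha$, \ref{f:frt} shows that the rank is exactly $\alpha$. Let $\B=\UU_e[\C,\D]$. By Lemma~\ref{lem:box} and~\eqref{eq:univ},
\[ \Iso(\UU^\alpha,\B)=\Deg(Q_e)\cup\{\mathbf d:\mathbf d\geq\mathbf h_\alpha\}.\]
This equals $\Deg(Q_e)$, because that set is closed upward and contains $\mathbf h_\alpha$.
\end{proof}

\section{Categoricity spectra}\label{sec:cat}

Prescribing a categoricity spectrum requires control over all computable copies, and we obtain this control at the cost of two jumps. Say that a set of degrees is \define{above $\mathbf 0''$} if each of its members computes $\mathbf 0''$.

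\begin{theorem}\label{thm:cat}
Let $\Sp$ be a set of degrees above $\mathbf 0''$.
\begin{enumerate}
\item\label{c:ck} If $\Sp$ is the categoricity spectrum of any computable structure, then it is the categoricity spectrum of one of Scott rank $\ock$.
\item\label{c:comp} Suppose that $\Sp=\Deg(T)$ for a computable tree $T$, and let $0<\alpha<\ock$. Then $\Sp$ is the categoricity spectrum of a computable structure of Scott rank $\alpha$ if and only if $\mathbf h_\alpha\in\Sp$. In that case the structure can be chosen to have two computable copies with isomorphism spectrum $\Sp$.
\end{enumerate}
\end{theorem}

Recall that $\mathbf d$ is the \define{strong degree of categoricity} of $\A$ if the cone above $\mathbf d$ is both $\Cat(\A)$ and the isomorphism spectrum of two computable copies of $\A$. Csima and Rossegger~\cite{cr} characterized the degrees $\mathbf d\geq\mathbf 0''$ that arise in this way. Since an isomorphism spectrum has the form $\Deg(T)$, part~(\ref{c:comp}) tells us at which ranks they arise.

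\begin{corollary}
Let $\mathbf d\geq\mathbf 0''$ be a strong degree of categoricity and let $0<\alpha<\ock$. Then $\mathbf d$ is the strong degree of categoricity of a structure of Scott rank $\alpha$ if and only if $\mathbf d\leq\mathbf h_\alpha$.
\end{corollary}

\subsection{Controlling the computable copies}
For a computable structure $\N$ and $c\in\N$, let $\Mov(\N,c)$ be the set of degrees that, for each $c'$ in the orbit of $c$, compute an automorphism sending $c$ to $c'$. The plan of eliminating unwanted copies and then naming a constant is Turetsky's~\cite{tur}, as is the use of temporary markings that become trivial in the limit. We need a version that preserves Scott rank.

\begin{lemma}\label{lem:control}
Let $\N$ be computable, and suppose that $(\N,c)$ has Scott rank $\alpha\geq2$. There is a computable structure $\widehat\N$, having $\N$ as one of its sorts, such that $(\widehat\N,c)$ has Scott rank $\alpha$ and
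\[ \{\mathbf d\in\Mov(\N,c):\mathbf d\geq\mathbf 0''\}\subseteq\Cat(\widehat\N,c)\subseteq\Mov(\N,c).\]
Every automorphism of $\N$ extends to $\widehat\N$.
\end{lemma}
\begin{proof}
Assume that $\N$ is relational with universe $\omega$, and let $\M$ be any structure in its language. Call a tuple $(x_0,\dots,x_{s-1})$ from $\M$ \define{good} if the partial map $i\mapsto x_i$ from $\N$ to $\M$ is injective and preserves the first $s$ relations and their negations. For each $s$ this is a finitary quantifier-free condition. The tuple $\iota_s=(0,\dots,s-1)$ is good in $\N$.

We first describe an extension $\M^o$ of $\M$ for each function $o\colon\omega\to\{1,2,\dots\}\cup\{\infty\}$. We call $\M$ its \define{main sort}. For each $e$ there is a new sort $U_e$. We specify which \define{facts} $D(u)$, $C(u,x)$, and $L_t(u,\bar x)$ hold, where $u\in U_e$, the entries $x$ and $\bar x$ come from $\M$, and $|\bar x|=t\geq1$. An element $u$ is \define{dead} if $D(u)$ holds, and \define{live} otherwise.
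\begin{itemize}
\item $U_e$ has infinitely many dead elements, and all $C$- and $L$-facts hold of each of them.
\item If $o(e)=\infty$, then $U_e$ has exactly one live element, and all $C$- and $L$-facts hold of it.
\item If $o(e)=s<\infty$, then the live elements of $U_e$ are elements $u_{\bar a}$, one for each good tuple $\bar a$ of length $s$. The fact $C(u_{\bar a},x)$ holds if and only if $x$ occurs in $\bar a$. The fact $L_t(u_{\bar a},\bar x)$ holds if and only if $t<s-1$ or $\bar x$ is an initial segment of $\bar a$.
\end{itemize}
The symbols $D$, $C$, and $L_t$ are not in the language of $\M^o$. Instead, each has its own sort of \define{witnesses}, containing exactly one element for every true fact, and a relation joining each witness to the arguments of its fact. Facts are thus existentially definable, and they are uniformly c.e.\ in any computable copy.

The language does not depend on $o$, so we can list in advance the partial computable structures $\M_e$ in it. Note also that every isomorphism $\M\to\M'$ extends to an isomorphism $\M^o\to(\M')^o$. We will build $\widehat\N$ as a computable presentation of $\N^o$ for a suitable $o$.

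\emph{Construction.} The sort $U_e$ is built by a module that watches $\M_e$ and passes through states $1,2,\dots$. The modules do not interact. At the outset, module $e$ creates a special element $u^*$ and begins enumerating infinitely many dead elements with their facts. On entering state $s$, it lets $u^*$ play the role of $u_{\iota_s}$. It begins enumerating new elements $u_{\bar a}$ for the other good tuples of length $s$ in $\N$, along with the facts prescribed above for all the $u_{\bar a}$ of that length. It also begins enumerating all facts, including $D$, about every element other than $u^*$ that belongs to an earlier state. Enumerations, once begun, continue forever.

The module leaves state $s$ for state $s+1$ once it has seen one of the following in $\M_e$ for each element $v<s$.
\begin{enumerate}[label=(\alph*)]
\item $v$ is not in the sort $U_e$.
\item $D(v)$ holds.
\item\label{resp} $L_s(v,\bar y)$ holds for a good tuple $\bar y$ from the main sort with two further properties. First, $\bar y$ extends $\bar y_{s-1}(v)$, if that tuple was defined. Second, $\bar y$ contains every $x$ for which $C(v,x)$ is witnessed within the first $s$ steps of the enumeration of the diagram of $\M_e$.
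\end{enumerate}
If~\ref{resp} is the first case seen for $v$, the module records the tuple found as $\bar y_s(v)$. Let $o(e)$ be the last state of module $e$, or $\infty$ if there is none. Then $o\leq_T\emptyset''$.

Every fact prescribed for $u_{\iota_s}$ is also prescribed for $u_{\iota_{s+1}}$, and every $C$- or $L$-fact is prescribed for $u_{\iota_s}$ once $s$ is large enough. So the structure $\widehat\N$ that we have built is a copy of $\N^o$. Enumerating a fact just means adding a new witness, so no relation between existing elements ever changes, and $\widehat\N$ is computable.

\begin{claim}\label{cl:main}
If $\M_e\cong\widehat\N$, then $\N$ is computably isomorphic to the main sort of $\M_e$.
\end{claim}
\begin{proof}
Suppose first that $o(e)=s$ is finite. Fix an isomorphism $\widehat\N\to\M_e$, and let $v<s$ be a live element of the sort $U_e$ of $\M_e$. Then $v$ is the image of some $u_{\bar a}$. Let $\bar y$ be the image of $\bar a$. The tuple $\bar y$ is good, satisfies $L_s(v,\bar y)$, and contains every $x$ with $C(v,x)$. If $\bar y_{s-1}(v)$ was defined, then it satisfies $L_{s-1}(v,\bar y_{s-1}(v))$, so it is an initial segment of $\bar y$. Thus~\ref{resp} is eventually seen for $v$. For every other $v<s$, (a) or (b) is eventually seen. The module therefore leaves state $s$, a contradiction.

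So $o(e)=\infty$. Let $v$ be the live element of the sort $U_e$ of $\M_e$. The tuples $\bar y_s(v)$ for $s>v$ are all defined and form a computable increasing chain of good tuples. Their union is a computable embedding of $\N$ into the main sort of $\M_e$. Every $x$ in that sort satisfies $C(v,x)$ and hence occurs in $\bar y_s(v)$ for large $s$. So the embedding is onto.
\end{proof}

\begin{claim}\label{cl:extend}
If $\M_e\cong\widehat\N$, then every isomorphism $g$ from $\N$ to the main sort of $\M_e$ extends to an isomorphism $\widehat\N\to\M_e$ computable from $g\oplus\emptyset''$.
\end{claim}
\begin{proof}
The oracle $\emptyset''$ computes $o$ and decides all facts in both structures. For each $i$, match the dead elements of the two sorts $U_i$ in increasing order. If $o(i)=\infty$, match the two live elements. If $o(i)=s$ is finite, send $u_{\bar a}$ to the unique live $v\in U_i$ with $L_s(v,g(\bar a))$. This bijection preserves all facts and their negations. Finally, send the witness of each fact to the witness of its image.
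\end{proof}

We can now check the inclusions. If $c'$ is in the orbit of $c$ in $\N$, then $(\widehat\N,c')$ is a computable copy of $(\widehat\N,c)$. An isomorphism from $(\widehat\N,c)$ to this copy restricts to an automorphism of $\N$ sending $c$ to $c'$. This gives the second inclusion.

For the first, let $\mathbf d\geq\mathbf 0''$ lie in $\Mov(\N,c)$, and let $(\M_e,b)$ be a computable copy of $(\widehat\N,c)$. Take a computable isomorphism $f$ from $\N$ to the main sort of $\M_e$, by Claim~\ref{cl:main}. Then $f^{-1}(b)$ is in the orbit of $c$, so $\mathbf d$ computes an automorphism $h$ of $\N$ with $h(c)=f^{-1}(b)$. By Claim~\ref{cl:extend}, $f\circ h$ extends to a $\mathbf d$-computable isomorphism $(\widehat\N,c)\to(\M_e,b)$.

\begin{claim}
$(\widehat\N,c)$ has Scott rank $\alpha$.
\end{claim}
\begin{proof}
Keep $o$ fixed. Facts are existential and goodness is quantifier-free. So every clause in the description of $\M^o$, including those about sorts and witnesses, is a countable conjunction of sentences $\forall\bar x\,\psi$ with $\psi\in\Sinf2$. The most complex clause says, for $o(e)=s$, that each good tuple $\bar x$ of length $s$ satisfies $\exists u\in U_e\,(\neg D(u)\land L_s(u,\bar x))$. Hence a $\Pinf3$ sentence says that a countable structure has the form $\M^o$, where $\M$ is its main sort. Conjoin it with the statement that $c$ lies in the main sort and with a $\Pinf{\alpha+1}$ Scott sentence for $(\N,c)$, relativized to that sort. As $\alpha\geq2$, we get a $\Pinf{\alpha+1}$ Scott sentence for $(\widehat\N,c)$. By~\ref{f:mon}, the Scott rank $\beta$ of $(\widehat\N,c)$ is at most $\alpha$.

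On the other hand, a presentation of $(\M^o,b)$ can be computed uniformly from $o$ and a presentation of $(\M,b)$. This gives a continuous map under which the preimage of the set of copies of $(\widehat\N,c)$ is the set of copies of $(\N,c)$. By~\ref{f:mon}, the latter set is $\mathbf\Pi^0_{\beta+1}$, and so $\alpha\leq\beta$.
\end{proof}
All assertions of Lemma~\ref{lem:control} are now established.
\end{proof}

\subsection{Realizing the spectra}
\begin{proof}[Proof of Theorem~\ref{thm:cat}]
\emph{Part (\ref{c:ck}).} Let $\Sp=\Cat(\A)$, and apply Lemma~\ref{lem:group} to the trees $I^\A_e$. The orbit of $c$ in the resulting structure $\GG$ consists of those $c_E$ for which every $I^\A_e$ with $e\in E$ is ill-founded. By item~(\ref{g:paths}) of that lemma,
\[ \Mov(\GG,c)=\bigcap\{\Deg(I^\A_e): I^\A_e\text{ is ill-founded}\}=\Sp.\]
Let $\N=\GG\oplus\UU$. Then $\Mov(\N,c)=\Sp$, and $(\N,c)$ has Scott rank exactly $\ock$. Since $\Sp$ is above $\mathbf 0''$, Lemma~\ref{lem:control} shows that $(\widehat\N,c)$ is as required.

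\emph{Part (\ref{c:comp}).} The condition $\mathbf h_\alpha\in\Sp$ is necessary by~\ref{f:frt}, so assume that it holds. If $\alpha=1$, then $\Sp$ is the cone above $\mathbf h_1=\mathbf 0''$, and the pair in~\ref{f:frt} suffices.

If $\alpha\geq2$, use Theorem~\ref{thm:iso} to find computable $\A\cong\B$ of Scott rank $\alpha$ with $\Iso(\A,\B)=\Sp$. Form $\N$ from the disjoint union of $\A$ and $\B$, in their common language, by adding two points $c$ and $c'$. Add a unary predicate for $\{c,c'\}$ and one binary relation that joins $c$ to the elements of $\A$ and $c'$ to those of $\B$. Once $c$ is named, all four parts are quantifier-free definable, so $(\N,c)$ has Scott rank $\alpha$. The orbit of $c$ is $\{c,c'\}$, and a degree computes an automorphism exchanging these points exactly when it lies in $\Sp$. Thus $\Mov(\N,c)=\Sp$.

By Lemma~\ref{lem:control}, $(\widehat\N,c)$ has Scott rank $\alpha$ and categoricity spectrum $\Sp$. Every isomorphism to its copy $(\widehat\N,c')$ restricts to an isomorphism $\A\to\B$, so these two copies have isomorphism spectrum $\Sp$.
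\end{proof}

Theorem~\ref{thm:iso} is a complete classification, but Theorem~\ref{thm:cat} has two hypotheses that we have not been able to remove. The first comes from the use of $o$ in Claim~\ref{cl:extend}; the same two jumps appear in~\cite{tur,cr}.

\begin{question}
Does every categoricity spectrum, above $\mathbf 0''$ or not, occur at Scott rank $\ock$?
\end{question}

The second is that at computable ranks we treat only spectra given by a single tree.

\begin{question}
For $1<\alpha<\ock$, does every categoricity spectrum above $\mathbf 0''$ that contains $\mathbf h_\alpha$ occur at Scott rank $\alpha$?
\end{question}

\end{document}
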